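\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\lp}{\mathsf{lp}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\kl}{\mathsf{kl}}
\newcommand{\maxcut}{\textsc{Max-Cut}}

\begin{document}

\title{\Large Optimal approximability of simultaneous CSPs with many instances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simultaneous constraint satisfaction problem consists of $k$ instances of a Max-CSP on $n$ shared variables, and asks for one assignment that does well on all of them. For constant $k$, semidefinite programming gives a $0.878$-approximation for simultaneous \maxcut{} \cite{BKKST18}. For $k=\omega(\log n)$, no positive ratio is possible in general under the Exponential Time Hypothesis \cite{BKS15}, since an instance concentrated on a few variables acts as a hard constraint.

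We determine the optimal ratio of \emph{every} simultaneous CSP when $k$ is unbounded and no variable carries more than a small multiple of $1/\log k$ of the weight of an instance. The optimal algorithm solves the basic linear program and rounds each variable independently. Beating it is NP-hard, and under ETH it is hard already for $k=(\log n)^{1+o(1)}$. In particular, given many large unweighted graphs that share a cut of value $1-\eps$, it is NP-hard to cut $1/2+\eps$ of each. We also find the exact threshold for instances made of $\Theta(\log k)$ disjoint constraints, which shows that the condition on the weights is necessary up to a constant factor. The proofs do not use the Unique Games Conjecture.
\end{abstract}

\section{Introduction}

This paper gives matching algorithms and hardness results for simultaneous constraint satisfaction with a large number of instances. The standard example is simultaneous \maxcut{}, where the input is a list of graphs on one vertex set and a single cut has to be large in each of them.

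We begin with notation. A \emph{language} $\Lambda$ is a finite set of rational-valued payoff functions $P:[q]^r\to[0,1]$, none identically zero. Payoffs of smaller arity are padded with dummy arguments. A \emph{constraint} applies a payoff to $r$ distinct variables, and an \emph{instance} $W$ is a probability distribution on constraints, with rational weights. We write $\val(f,W)$ for the expected payoff of an assignment $f$. The input is a list $W_1,\dots,W_k$ of $k\ge2$ instances on the same $n$ variables. There are two standard goals.
\begin{itemize}
\item {\bf $\alpha$-Pareto approximation:} We are given targets $c_1,\dots,c_k$ that some assignment attains simultaneously. We must find $f$ with $\val(f,W_\ell)\ge\alpha c_\ell$ for all $\ell$.
\item {\bf Minimum approximation:} We must make $\min_\ell\val(f,W_\ell)$ large. Its maximum over $f$ is denoted by $\opt$.
\end{itemize}

For a single instance, Raghavendra \cite{Rag08} proved that one semidefinite program (SDP) is optimal for every language, assuming the Unique Games Conjecture. A proof of that conjecture has recently been announced \cite{Ope26}.

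No such theorem has been known for simultaneous CSPs. Bhangale, Kopparty and Sachdeva \cite{BKS15} used linear programming to obtain, for small $k$, the ratio $q^{1-r}-\eps$ for every language and $3/4-\eps$ for bounded-width \textsc{Max-SAT}. They asked whether SDPs can do better. Bhangale, Khot, Kopparty, Sachdeva and Thiruvenkatachari \cite{BKKST18} showed that they can for \maxcut{} with constant $k$, reaching $0.8780$. Their main open question was to find the optimal approximability of simultaneous CSPs, and in particular to develop techniques for proving hardness. Bhangale and Khot \cite{BK20} then proved that simultaneous \maxcut{} is Unique-Games hard at a ratio $10^{-5}$ below the Goemans--Williamson constant \cite{GW95}.

When $k$ is large, some restriction on the instances is unavoidable. An instance with only a few constraints can simulate a clause that must be satisfied. For $k=\omega(\log n)$ this rules out every positive ratio for every nontrivial Boolean CSP, under the Exponential Time Hypothesis (ETH) \cite{BKS15}. That argument says nothing about instances that are themselves large. Call an instance \emph{$\tau$-spread} if the constraints containing any one variable have total weight at most $\tau$. Call it \emph{unweighted} if it is uniform on its support.

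Our main result determines the approximability of many spread instances, for every language. Let $\Delta$ be the set of distributions on $[q]$. A \emph{configuration} is a pair $(P,\mu)$, where $P\in\Lambda$ and $\mu$ is a distribution on $[q]^r$ with marginals $\mu_1,\dots,\mu_r$. A \emph{rounding scheme} is an arbitrary function $R:\Delta\to\Delta$. Put
\[
\lp(P,\mu)=\E_{a\sim\mu}P(a),\qquad
\ind_R(P,\mu)=\E_{a\sim R(\mu_1)\times\dots\times R(\mu_r)}P(a),\qquad
\alpha(\Lambda)=\sup_R\ \inf_{\lp(P,\mu)>0}\ \frac{\ind_R(P,\mu)}{\lp(P,\mu)} .
\]

\begin{theorem}\label{thm:main}
For every language $\Lambda$ and all $\eps,\delta>0$, there are constants $\tau_0,C>0$ such that the following hold.
\begin{enumerate}
\item[(a)] A deterministic polynomial time algorithm computes an $(\alpha(\Lambda)-\eps)$-Pareto approximation for any number $k$ of $(\tau_0/\log k)$-spread instances.
\item[(b)] Computing an $(\alpha(\Lambda)+\eps)$-Pareto approximation is NP-hard, even for $k\le n^\delta$ unweighted $n^{\delta-1}$-spread instances.
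\item[(c)] Under ETH, the task in (b) has no polynomial time algorithm even for $k\le\log n\,(\log\log n)^C$ unweighted $((\log n)^2/n)$-spread instances.
\end{enumerate}
\end{theorem}

For minimum approximation we obtain the whole approximation curve. A \emph{test} $T$ is a nonempty finite list of configurations, and $\lp(T)$ and $\ind_R(T)$ are averages over the list. For $c$ between $0$ and the largest payoff value, let
\[
s_\Lambda(c)=\sup_R\ \inf_{T:\ \lp(T)\ge c}\ \ind_R(T).
\]

\begin{theorem}\label{thm:min}
Fix $\Lambda$, $c$ and $\eps>0$. For instances as in Theorem~\ref{thm:main}(a) with $\opt\ge c+\eps$, an assignment of minimum value at least $s_\Lambda(c)-\eps$ can be found in polynomial time. Distinguishing $\opt\ge c-\eps$ from $\opt\le s_\Lambda(c)+\eps$ is hard in the sense of Theorem~\ref{thm:main}(b) and (c).
\end{theorem}

The threshold is easy to compute for the familiar problems (see Appendix~\ref{app:values}).

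\begin{corollary}\label{cor:values}
The optimal ratios in Theorem~\ref{thm:main} include the following.
\begin{center}
\begin{tabular}{l|c}
Problem & $\alpha(\Lambda)$\\ \hline
\maxcut{} and \textsc{Max-DiCut} & $1/2$\\
\textsc{Max-$q$-Cut} & $1-1/q$\\
\textsc{Max-SAT} with clauses of length at most $r$, for $r\ge2$ & $3/4$\\
Unique games with $q$ labels & $1/q$\\
All predicates of arity $r$ over $[q]$ & $q^{1-r}$
\end{tabular}
\end{center}
For \maxcut{} it is NP-hard to distinguish $\opt\ge1-\eps$ from $\opt\le1/2+\eps$, even when there are at most $n^\delta$ graphs and each is a disjoint union of equally large complete bipartite graphs with at least $n^{1-\delta}$ vertices per side.
\end{corollary}

Thus the ratio $0.8780$ of \cite{BKKST18} drops all the way to that of a random cut once $k$ is slightly more than logarithmic. The linear programming ratios $3/4$ and $q^{1-r}$ of \cite{BKS15} turn out to be the true thresholds for many spread instances.

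\begin{remark}
The spread $\Theta(1/\log k)$ in Theorem~\ref{thm:main}(a) cannot be relaxed. In Section~\ref{sec:small} we determine the threshold, for every language, when there are about $e^{\theta d}$ instances with $d$ disjoint constraints each. For \maxcut{} it decreases continuously from $1/2$ at $\theta=0$ to $0$ at $\theta=\ln2$.
\end{remark}

\begin{remark}
These results answer the question of \cite{BKKST18} for many instances. They do not determine the optimal ratio for constant $k$, which remains open even for \maxcut.
\end{remark}

\subsection{Overview of the proof}

The algorithm is short, and the main work is the reduction. We describe it for \maxcut.

Replace each vertex by a \emph{cloud} of $N$ copies, and each edge by a complete bipartite graph. This makes the graphs spread. A cut now splits each cloud in some proportion, and its value is exactly that of rounding these proportions independently. If two clouds are split in nearly the same proportion, then at most about half of the edges between them are cut.

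Index the clouds by strings $x\in\{0,1\}^\Gamma$, where $\Gamma$ is a set of labels. Since we can afford many graphs, we include \emph{every} graph on a bounded number of clouds in which each dictator cut $x\mapsto x_b$ has value $1-\eps$. Consider any cut. There is a set $A$, containing a constant fraction of the strings, whose clouds are all split in nearly the same proportion. If one of our graphs lies inside $A$, the cut has value at most about $1/2$ on it.

Suppose there is no such graph. The minimax theorem then gives a distribution $w$ on labels under which no two strings of $A$ are nearly antipodal. By concentration of measure, $w$ must have a heavy atom. This atom is the label that we decode.

To make labels consistent, we attach one family of clouds to each right vertex of a Label Cover instance, and we apply the minimax theorem at each left vertex, to the clouds of all its neighbors. The property that forces a heavy atom is preserved under averaging. So the \emph{average} of the distributions projected onto a right vertex also has a heavy atom, which means that its neighbors agree on a label.

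For a general language, the same argument shows that in the soundness case every assignment behaves, on some instance, like a rounding scheme applied to a test of our choice (Theorem~\ref{thm:red}). By compactness, finitely many tests defeat all rounding schemes.

\subsection{Note about the threshold}

The number $\alpha(\Lambda)$ can be much smaller than the integrality ratio of the basic LP. Optimal LP roundings for one instance may use randomness shared between variables. Theorem~\ref{thm:main} shows that no efficient algorithm can recover this advantage for many instances at once. Even problems that are exactly solvable for $k=1$ become hard.

\begin{corollary}\label{cor:ptas}
If $\Lambda$ contains all the unary predicates $[x=a]$, then $\alpha(\Lambda)=1$ if and only if every payoff is a sum of functions of one variable. For the Boolean language $\{[x=y],[x=0],[x=1]\}$, whose single-instance version is minimum $s$--$t$ cut, $\alpha(\Lambda)=1/2$.
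\end{corollary}

\subsection{Other related work}

The basic LP was known to be optimal for single CSP instances within restricted models, namely constant-time algorithms \cite{Yos11} and LP hierarchies \cite{GT18}. K\"uhn and Osthus \cite{KO07} studied random cuts in several graphs. Global cardinality constraints give a closely related family of problems \cite{RT12,ABG+18,MPV25}.

Our reduction draws on several known ideas. Including every constraint that the dictators satisfy is standard for promise CSPs \cite{AGH17,BBKO21}. The hardness results for low-discrepancy hypergraphs in \cite{AGH17,GL18} and for discrepancy in \cite{CNN11} are close to ours in spirit. Linear programming duality is used to attach a distribution on coordinates to a function in the theory of valued promise CSPs \cite{BBKVZ24}. Decoding through agreement at a right vertex goes back to Feige \cite{Fei98}. The rounding schemes for \textsc{Max-SAT} and for general predicates come from \cite{GW94} and \cite{Tre98}, and the derandomization follows \cite{Rag88}.

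\section{Preliminaries}

\subsection{Rounding schemes}

Distances between distributions are total variation distances. If each factor of a product distribution on $[q]^r$ moves by at most $\eta$, the expectation of a payoff changes by at most $r\eta$. Taking $\mu$ to be a point mass at a maximizer of $P$ shows that $\alpha(\Lambda)\le1$.

\begin{fact}\label{fact:compact}
The space of rounding schemes is compact in the product topology, and $R\mapsto\ind_R(T)$ is continuous for every test $T$.
\end{fact}

The first statement is Tychonoff's theorem. The second holds because $\ind_R(T)$ is a polynomial in finitely many values of $R$.

\subsection{Label Cover}

A Label Cover instance is a bipartite multigraph $(U,V,E)$ without isolated vertices, with alphabets $\Sigma$ for $U$ and $\Gamma$ for $V$, and a map $\pi_e:\Sigma\to\Gamma$ for each edge. A labeling satisfies $e=(u,v)$ if $\pi_e$ sends the label of $u$ to the label of $v$. The value is the largest fraction of edges that a labeling satisfies.

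\begin{theorem}[Bafna, Minzer and Vyas \cite{BMV24}]\label{thm:lc}
For every $\gamma>0$ there is a polynomial time map from 3CNF formulas with $m$ clauses to Label Cover instances of size $m(\log m)^{O_\gamma(1)}$ with alphabets of size $O_\gamma(1)$. Satisfiable formulas are mapped to instances of value $1$, and unsatisfiable formulas to instances of value at most $\gamma$.
\end{theorem}

\begin{lemma}\label{lem:degree}
In Theorem~\ref{thm:lc} we may assume that all vertices of $U$ have degree $O_\gamma(1)$.
\end{lemma}

The routine proof is in Appendix~\ref{app:degree}. We use ETH in the form that satisfiability of 3CNF formulas with $m$ clauses cannot be decided in time $2^{o(m)}$ \cite{IPZ01}.

\subsection{Probability}

The first fact is a consequence of the Efron--Stein inequality.

\begin{fact}\label{fact:es}
Let $Z$ be a function of independent random variables. If changing the $b$-th variable changes $Z$ by at most $w_b$, then $\Var[Z]\le\sum_bw_b^2$.
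\end{fact}

The second fact is used only in Section~\ref{sec:small}. Here $\KL$ is relative entropy in natural logarithms, and $\kl(s\|p)$ is the relative entropy between coins of biases $s$ and $p$.

\begin{fact}\label{fact:kl}
If $\nu$ has marginals $\nu_1,\dots,\nu_d$, then $\KL(\nu\,\|\,\xi_1\times\dots\times\xi_d)\ge\sum_i\KL(\nu_i\|\xi_i)$. For any distributions $\nu,\xi$ and any event $G$,
\[
\KL(\nu\|\xi)\ \ge\ \kl(\nu(G)\|\xi(G))\ \ge\ \nu(G)\ln\frac1{\xi(G)}-\ln2 .
\]
\end{fact}

\section{Hardness of simultaneous CSPs}

\subsection{Notation}

The variables of the output are partitioned into \emph{clouds} of size $N$. The \emph{profile} of a cloud under an assignment $f$ is the distribution of $f$ on a uniformly random variable of the cloud. A \emph{block} is given by a payoff $P$ and $r$ distinct clouds. It consists of all $N^r$ constraints $P(z_1,\dots,z_r)$ with $z_l$ in the $l$-th cloud. The value of $f$ on a block is therefore the expectation of $P$ under the product of the $r$ profiles.

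An instance has \emph{shape} $(T,M)$ if it is the uniform distribution on $M$ blocks with $rM$ distinct clouds, and the blocks are divided equally among the entries of the test $T$. A block belonging to the entry $(P,\mu)$ must have payoff $P$. Such an instance is unweighted and $1/(MN)$-spread.

All our hardness results follow from the next theorem.

\begin{theorem}\label{thm:red}
Let $T_1,\dots,T_h$ be tests and let $\eps>0$. There are constants $M,C$ and an algorithm that takes a 3CNF formula $\varphi$ with a large number $m$ of clauses and an integer $N\ge1$, runs in time $\mathrm{poly}(m,N)$, and outputs a list of instances with the following properties.
\begin{enumerate}
\item[(i)] There are at most $m(\log m)^C$ clouds and at most $m(\log m)^C$ instances. Each instance has a type $j\in[h]$ and has shape $(T_j,M)$.
\item[(ii)] If $\varphi$ is satisfiable, some assignment that is constant on every cloud has value at least $\lp(T_j)-\eps$ on every instance of type $j$, for all $j$.
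\item[(iii)] If $\varphi$ is unsatisfiable, then for every assignment $f$ there is a rounding scheme $R$ such that for every $j$, some instance $W$ of type $j$ has the following property. In each block of $W$, belonging to an entry $(P,\mu)$, the profile of the $l$-th cloud is within $\eps$ of $R(\mu_l)$ for all $l\in[r]$. In particular,
\[
\val(f,W)\le\ind_R(T_j)+r\eps .
\]
\end{enumerate}
\end{theorem}

\subsection{Reduction}

By repeating each list a suitable number of times, we may assume that all tests have the same length $t$. Let $\Pi\subset\Delta$ be the finite set of marginals that occur in the tests. Partition $\Delta$ into a finite number $B$ of \emph{cells} of diameter at most $\eps$. Set
\[
\gamma=\frac{\eps^2}{4r^2B^{|\Pi|+1}} .
\]
This number is fixed before the Label Cover alphabets are chosen. The reduction is shown in Figure~\ref{fig:red}.

\begin{figure}[ht]
\fbox{\begin{minipage}{0.97\textwidth}
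{\bf Input:} A 3CNF formula $\varphi$ and an integer $N$.\\
{\bf Output:} A list of instances, each with a type $j\in[h]$.
\begin{enumerate}
\item Map $\varphi$ to a Label Cover instance $(U,V,E,\Sigma,\Gamma,\pi)$ with soundness $\gamma$ and bounded degrees in $U$. Fix a constant integer $K>2\eps^{-2}\ln|\Sigma|$, and let $M=tK$ and $L=rMB$.
\item Create a cloud $(v,x,s)$ for each $v\in V$, each string $x\in[q]^\Gamma$ and each $s\in[L]$.
\item Let $u\in U$ and $T_j=((P_i,\mu_i))_{i\in[t]}$. A \emph{bundle} of type $j$ at $u$ consists of an edge $e=(u,v)$ and strings $x^{i,l}\in[q]^\Gamma$ for $i\in[t]$ and $l\in[r]$. Its \emph{score} under a label $a\in\Sigma$ is
\[
\frac1t\sum_{i=1}^tP_i\big(x^{i,1}_b,\dots,x^{i,r}_b\big),\qquad\text{where }b=\pi_e(a).
\]
\item A sequence of $K$ bundles of type $j$ at $u$ is \emph{admissible} if its average score is at least $\lp(T_j)-\eps$ under every $a\in\Sigma$.
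\item For every $u$, every $j$ and every admissible sequence, do the following in all possible ways. Choose a cloud $(v,x^{i,l},s)$ for each string of each bundle, where $v$ is the right endpoint of that bundle's edge, so that all $rM$ clouds are distinct. Output the instance of type $j$ that has, for each bundle and each $i\in[t]$, a block with payoff $P_i$ on the clouds chosen for $x^{i,1},\dots,x^{i,r}$.
\end{enumerate}
\end{minipage}}
\caption{The reduction}\label{fig:red}
\end{figure}

\subsection{Analysis of the reduction}

\subsubsection{Size and completeness}

Each $v\in V$ has a constant number of clouds. Each $u\in U$ has constant degree, and so gives rise to a constant number of instances. This proves (i) and the bound on the running time.

Suppose a labeling $\sigma$ satisfies all edges. Give every variable of the cloud $(v,x,s)$ the value $x_{\sigma(v)}$. Since $\pi_e(\sigma(u))=\sigma(v)$ on every edge, the value of an instance created at $u$ equals the average score of its bundles under $\sigma(u)$. By admissibility this is at least $\lp(T_j)-\eps$, which proves (ii).

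\subsubsection{Large sets contain good tuples}

We write $p^\Gamma$ for the product distribution on $[q]^\Gamma$ with marginal $p$. The bound below does not depend on $|\Gamma|$.

\begin{lemma}\label{lem:large}
Let $(P,\mu)$ be a configuration, and let $A_1,\dots,A_r\subseteq[q]^\Gamma$ satisfy $\mu_l^\Gamma(A_l)\ge1/B$. For every distribution $w$ on $\Gamma$ there are strings $x^l\in A_l$ with
\[
\E_{b\sim w}P(x^1_b,\dots,x^r_b)\ \ge\ \lp(P,\mu)-r\sqrt B\,\|w\|_2 .
\]
\end{lemma}

\begin{proof}
Draw $(y^1_b,\dots,y^r_b)\sim\mu$ independently for each $b\in\Gamma$, so that $y^l\sim\mu_l^\Gamma$. Let $x^l$ be a point of $A_l$ that minimizes the weighted distance
\[
Z_l=\Pr_{b\sim w}[x^l_b\ne y^l_b].
\]
Changing $y^l_b$ changes $Z_l$ by at most $w_b$, so $\Var[Z_l]\le\|w\|_2^2$ by Fact~\ref{fact:es}. On the other hand $Z_l=0$ with probability at least $1/B$, so $\Var[Z_l]\ge(\E Z_l)^2/B$. Hence $\E Z_l\le\sqrt B\,\|w\|_2$.

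Because $P$ takes values in $[0,1]$,
\[
\E_{b\sim w}P(x^1_b,\dots,x^r_b)\ \ge\ \E_{b\sim w}P(y^1_b,\dots,y^r_b)-\sum_{l=1}^rZ_l .
\]
The right side has expectation at least $\lp(P,\mu)-r\sqrt B\,\|w\|_2$, so some outcome gives the required strings.
\end{proof}

\subsubsection{Extracting a rounding scheme}

Assume from now on that the Label Cover instance has value at most $\gamma$, and fix an assignment $f$. We apply the pigeonhole principle three times.
\begin{enumerate}
\item For each $v$ and $x$, choose a cell $Q(v,x)$ that contains the profiles of at least $L/B=rM$ of the clouds $(v,x,s)$.
\item For each $v$ and each $p\in\Pi$, choose a cell $\rho_v(p)$ such that the set
\[
A_{v,p}=\{x:\ Q(v,x)=\rho_v(p)\}
\]
satisfies $p^\Gamma(A_{v,p})\ge1/B$.
\item There are $B^{|\Pi|}$ maps from $\Pi$ to cells. Choose a map $\rho$ such that the set $E'$ of edges incident to $V'=\{v:\rho_v=\rho\}$ satisfies $|E'|\ge B^{-|\Pi|}|E|$.
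\end{enumerate}
For $p\in\Pi$, let $R(p)$ be any point of the cell $\rho(p)$. Extend $R$ arbitrarily to the rest of $\Delta$.

\subsubsection{Soundness}

Fix a type $j$ and write $T_j=((P_i,\mu_i))_{i\in[t]}$. Let $\mu_{i,l}$ be the $l$-th marginal of $\mu_i$. Call a bundle of type $j$ \emph{faithful} if its edge $(u,v)$ lies in $E'$ and $x^{i,l}\in A_{v,\mu_{i,l}}$ for all $i$ and $l$. Let $U'$ be the set of left endpoints of $E'$. Faithful bundles exist at every $u\in U'$, since the sets $A_{v,p}$ are nonempty.

\begin{lemma}\label{lem:minimax}
For some $u\in U'$ there is a distribution on faithful bundles at $u$ whose expected score is at least $\lp(T_j)-\eps/2$ under every label $a\in\Sigma$.
\end{lemma}

\begin{proof}
Suppose not. By the minimax theorem, for each $u\in U'$ there is a distribution $w_u$ on $\Sigma$ such that every faithful bundle at $u$ has expected score less than $\lp(T_j)-\eps/2$ when $a\sim w_u$.

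Fix $v\in V'$. Define a distribution $w_v$ on $\Gamma$ as follows: pick a uniformly random edge $e=(u,v)$ at $v$, pick $a\sim w_u$, and output $\pi_e(a)$. Any choice of strings $x^{i,l}\in A_{v,\mu_{i,l}}$ forms a faithful bundle with \emph{every} edge at $v$. Averaging over these edges, every such choice satisfies
\[
\frac1t\sum_{i=1}^t\ \E_{b\sim w_v}P_i\big(x^{i,1}_b,\dots,x^{i,r}_b\big)\ <\ \lp(T_j)-\frac\eps2 .
\]
Lemma~\ref{lem:large}, applied separately for each $i$, gives a choice for which the left side is at least $\lp(T_j)-r\sqrt B\,\|w_v\|_2$. Therefore
\[
\max_bw_v(b)\ \ge\ \|w_v\|_2^2\ >\ \frac{\eps^2}{4r^2B}.
\]

Label each $v\in V'$ by a most likely element of $w_v$, and each $u\in U'$ by a sample from $w_u$. Label the other vertices arbitrarily. By the definition of $w_v$, the expected fraction of satisfied edges at $v\in V'$ is $\max_bw_v(b)$. The expected fraction of all edges that are satisfied thus exceeds $B^{-|\Pi|}\eps^2/(4r^2B)=\gamma$, a contradiction.
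\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}(iii)]
Draw $K$ bundles independently from the distribution in Lemma~\ref{lem:minimax}. By Hoeffding's inequality and a union bound over labels, the sequence fails to be admissible with probability at most $|\Sigma|e^{-K\eps^2/2}<1$. So there is an admissible sequence of faithful bundles.

Each of its $rM$ strings $x^{i,l}$ satisfies $Q(v,x^{i,l})=\rho(\mu_{i,l})$. At least $rM$ of the clouds $(v,x^{i,l},s)$ have their profile in this cell, and hence within $\eps$ of $R(\mu_{i,l})$. We can therefore choose such clouds one at a time so that they are all distinct. The resulting instance is one of those output in Step~5, and it has the required property.
\end{proof}

\subsubsection{Choosing the tests}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
We may assume $\eps\le1$. Let $\alpha'=\alpha(\Lambda)+\eps\le2$. For every $R$ there is a configuration, which we regard as a test $T$ of length one, with $\ind_R(T)-\alpha'\lp(T)<0$. By Fact~\ref{fact:compact}, finitely many tests $T_1,\dots,T_h$ suffice for all $R$. A negative continuous function on a compact space is bounded away from zero, so for some $\eta>0$,
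\[
\min_j\big(\ind_R(T_j)-\alpha'\lp(T_j)\big)\le-\eta\qquad\text{for every }R.
\]
A test with $\lp(T_j)<\eta/2$ never attains this minimum, and we discard such tests.

Apply Theorem~\ref{thm:red} with accuracy $\eps'=\eta/(r+5)$. Give the instances of type $j$ a rational target $c_j\in[\lp(T_j)-2\eps',\ \lp(T_j)-\eps']$. These targets are positive, and they are attainable if $\varphi$ is satisfiable. If $\varphi$ is unsatisfiable, then for every $f$ some instance $W$, of some type $j$, has
\[
\val(f,W)\ \le\ \alpha'\lp(T_j)-\eta+r\eps'\ \le\ \alpha'c_j+(r+4)\eps'-\eta\ <\ \alpha'c_j .
\]
An $\alpha'$-Pareto approximation therefore decides whether $\varphi$ is satisfiable.

It remains to choose $N$. Let $\tilde m=\lceil m(\log m)^C\rceil$, and add unused clouds so that $n=\tilde mN$. Then $k\le\tilde m$, and all instances are $(\tilde m/n)$-spread. For (b), take $N=\tilde m^{\lceil1/\delta\rceil}$, so that $\tilde m\le n^\delta$. For (c), take $N=2^{\lceil m/\log m\rceil}$. Then $\mathrm{poly}(n)=2^{o(m)}$, and $\tilde m\le\log n\,(\log\log n)^{C+2}\le(\log n)^2$ for large $m$.
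\end{proof}

\begin{proof}[Proof of the hardness part of Theorem~\ref{thm:min}]
Every $R$ has a test $T$ with $\lp(T)\ge c$ and $\ind_R(T)<s_\Lambda(c)+\eps/2$. By Fact~\ref{fact:compact}, finitely many tests suffice for all $R$. Apply Theorem~\ref{thm:red} to these tests with accuracy $\eps/(2r)$, and choose $N$ as above.
\end{proof}

\section{The matching algorithm}

\subsection{Algorithm}

The algorithm in Figure~\ref{fig:alg} depends on a rounding scheme $R$ and a rational $\eta\in(0,1)$. It uses $R$ only through a finite table of rational numbers.

\begin{figure}[ht]
\fbox{\begin{minipage}{0.97\textwidth}
{\bf Input:} Instances $W_1,\dots,W_k$ and attainable targets $c_1,\dots,c_k$.\\
{\bf Output:} An assignment $f$.\\
{\bf Parameters:} A finite $\eta$-net $\mathcal N\subset\Delta$ of rational points, and for each $p\in\mathcal N$ a rational distribution $\tilde R(p)$ within $\eta$ of $R(p)$.
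\begin{enumerate}
\item Solve the basic LP. That is, find $p_z\in\Delta$ for each variable $z$, and for each constraint $\kappa=P_\kappa(z_1,\dots,z_r)$ a distribution $\mu^\kappa$ with marginals $p_{z_1},\dots,p_{z_r}$, such that $\E_{\kappa\sim W_\ell}\lp(P_\kappa,\mu^\kappa)\ge c_\ell$ for all $\ell$.
\item Move each $p_z$ to a nearest point $\hat p_z\in\mathcal N$.
\item Assign each variable $z$ independently according to $\tilde R(\hat p_z)$. This step is derandomized in Lemma~\ref{lem:alg}.
\end{enumerate}
\end{minipage}}
\caption{Independent rounding of the basic LP}\label{fig:alg}
\end{figure}

\subsection{Analysis of the algorithm}

\begin{lemma}\label{lem:alg}
Suppose the instances are $\eta^2/(4r\ln k)$-spread. The algorithm can be run in deterministic polynomial time so that for each $\ell$ there is a test $\hat T_\ell$ with
\[
\lp(\hat T_\ell)\ge c_\ell-r\eta\qquad\text{and}\qquad\val(f,W_\ell)\ge\ind_R(\hat T_\ell)-(r+1)\eta .
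\]
\end{lemma}

\begin{proof}
The LP is feasible because the targets are attainable. Pass each coordinate of a sample from $\mu^\kappa$ through an optimal coupling of $p_z$ with $\hat p_z$. This gives a distribution $\hat\mu^\kappa$, within $r\eta$ of $\mu^\kappa$, whose marginals are the $\hat p_z$. Let $\hat T_\ell$ list the configurations $(P_\kappa,\hat\mu^\kappa)$ with multiplicities proportional to $W_\ell(\kappa)$. Then $\lp(\hat T_\ell)\ge c_\ell-r\eta$. The random assignment of Step~3 has expected value $e_\ell\ge\ind_R(\hat T_\ell)-r\eta$ on $W_\ell$.

Let $d_{\ell,z}$ be the weight of the constraints of $W_\ell$ that contain $z$, and let $\tau=\max_{\ell,z}d_{\ell,z}$. Fix the variables one at a time. Let $X_{\ell,z}$ be the change in the conditional expectation of $\val(f,W_\ell)$ when $z$ is fixed. It has conditional mean zero and satisfies $|X_{\ell,z}|\le d_{\ell,z}$. Since $\sum_zd_{\ell,z}=r$, we get $\sum_zX_{\ell,z}^2\le r\tau$.

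Put $\lambda=\eta/(2r\tau)$ and
\[
\Phi=\sum_{\ell=1}^k\ \prod_{z\text{ fixed so far}}(1-\lambda X_{\ell,z}).
\]
This is a martingale with initial value $k$, and it can be computed exactly in polynomial time. Give each variable a value that does not increase $\Phi$. We have $|\lambda X_{\ell,z}|\le1/2$, and $1-y\ge e^{-y-y^2}$ for $|y|\le1/2$. At the end, therefore,
\[
\exp\big(-\lambda(\val(f,W_\ell)-e_\ell)-\lambda^2r\tau\big)\le k\qquad\text{for every }\ell.
\]
It follows that $e_\ell-\val(f,W_\ell)\le2r\tau(\ln k)/\eta+\eta/2\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Write $\alpha=\alpha(\Lambda)$ and assume $\eps<\alpha$. Choose a scheme of ratio at least $\alpha-\eps/3$. Let $R$ follow this scheme with probability $1-\eps/(3r)$, and output a uniform value otherwise. Every configuration, and hence every test $T$, then satisfies
\[
\ind_R(T)\ge\Big(\alpha-\frac{2\eps}3\Big)\lp(T)\qquad\text{and}\qquad
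\ind_R(T)\ge\beta:=\Big(\frac{\eps}{3rq}\Big)^r\min_{P\in\Lambda}\max_aP(a)>0 .
\]
Apply Lemma~\ref{lem:alg} with $(2r+1)\eta\le\eps\beta/3$. Combining the two bounds with weights $1-\eps/3$ and $\eps/3$ gives
\[
\val(f,W_\ell)\ \ge\ \Big(1-\frac\eps3\Big)\Big(\alpha-\frac{2\eps}3\Big)c_\ell+\frac{\eps\beta}3-(2r+1)\eta\ \ge\ (\alpha-\eps)c_\ell .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the algorithmic part of Theorem~\ref{thm:min}]
Choose $R$ within $\eps/2$ of the supremum that defines $s_\Lambda(c)$. Set all targets to a rational number in $[c+\eps/2,\,c+\eps]$, and apply Lemma~\ref{lem:alg} with $(r+1)\eta\le\eps/2$. Then $\lp(\hat T_\ell)\ge c$, so $\val(f,W_\ell)\ge s_\Lambda(c)-\eps$.
\end{proof}

\section{Instances of logarithmic size}\label{sec:small}

A \emph{$d$-matching} is an unweighted instance with $d$ constraints on pairwise disjoint variables. It is $(1/d)$-spread. With $e^{\theta d}$ such instances, independent rounding suffers large deviations on some of them. We show that it is nevertheless optimal.

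Let $T=((P_i,\mu_i))_{i\in[t]}$ be a test, and put $\xi_i=R(\mu_{i,1})\times\dots\times R(\mu_{i,r})$. For $\theta>0$ define
\[
\ind_R^\theta(T)=\min\Big\{\frac1t\sum_i\E_{a\sim\nu_i}P_i(a)\ :\ \frac1t\sum_i\KL(\nu_i\|\xi_i)\le\theta\Big\},
\qquad
s_\Lambda^\theta(c)=\sup_R\ \inf_{\lp(T)\ge c}\ind_R^\theta(T),
\]
where the $\nu_i$ range over distributions on $[q]^r$.

\begin{theorem}\label{thm:small}
Fix $\Lambda$, $c$ and $\theta,\eps>0$, and consider inputs that consist of $k$ $d$-matchings.
\begin{enumerate}
\item[(a)] If $k\le e^{(\theta-\eps)d}$ and $\opt\ge c+\eps$, an assignment of minimum value at least $s_\Lambda^\theta(c)-\eps$ can be found in randomized polynomial time.
\item[(b)] For $k\le e^{(\theta+\eps)d}$, it is NP-hard under randomized reductions to distinguish $\opt\ge c-\eps$ from $\opt\le s_\Lambda^\theta(c)+\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Choose $R$ within $\eps$ of the supremum. Run the algorithm of Figure~\ref{fig:alg} without derandomization, with rational targets in $[c+\eps/2,\,c+\eps]$ and with $r\eta\le\eps/2$. Choose the table so that also $\tilde R(p)\le e^{\eps/(2r)}R(p)$ coordinatewise. The test $\hat T_\ell$ from the proof of Lemma~\ref{lem:alg} has $d$ entries and $\lp(\hat T_\ell)\ge c$.

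Let $G$ be the event that $\val(f,W_\ell)<\ind_R^\theta(\hat T_\ell)$. Suppose that $G$ has probability at least $e^{-\theta d}$ when we round with $R$ itself. Conditioning on $G$ gives a distribution of relative entropy at most $\theta d$. By Fact~\ref{fact:kl}, its marginals on the $d$ constraints are feasible in the definition of $\ind_R^\theta(\hat T_\ell)$. Their mean payoff is below the minimum, a contradiction. So $G$ has probability less than $e^{-\theta d}$ under $R$, and less than $e^{-\theta d+\eps d/2}$ under $\tilde R$. By a union bound the algorithm succeeds with probability at least $1-e^{-\eps/2}$, which repetition amplifies.

(b) \emph{Choice of tests.} Let $s'=s_\Lambda^\theta(c)+\eps/2$. For each $R$ there are a test $T$ with $\lp(T)\ge c$ and distributions $\nu_i$ whose mean payoff is less than $s'$ and whose mean relative entropy is at most $\theta$. Mixing a little of $\xi_i$ into $\nu_i$ makes the second inequality strict. It then stays strict when each factor of each $\xi_i$ moves by at most $2\eta_R$, for some $\eta_R>0$.

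The schemes at distance less than $\eta_R$ from $R$ on the marginals of $T$ form an open set. Take a finite subcover. Let $T_1,\dots,T_h$ be its tests, each with its distributions $\nu_i$, and let $\eta$ be its smallest radius. Then for every scheme there is a $j$ such that the mean relative entropy for $T_j$ is below $\theta$, even after each factor is moved by $\eta$.

\emph{The reduction.} Apply Theorem~\ref{thm:red} with accuracy $\min(\eta,\eps)$, and put $\tilde m=\lceil m(\log m)^C\rceil$. Let $d$ be the least multiple of $M$ that is at least $(8/\eps)\ln\tilde m$. Take $N=d^3$ and pad to $n=\tilde mN$ variables. A \emph{sample} of an instance $W$ consists of $d/M$ independent uniform constraints from each block of $W$. Draw $\lceil n^2e^{(\theta+\eps/2)d}\rceil$ samples of each instance, and output those that are $d$-matchings. For large $m$ their number is at most $e^{(\theta+\eps)d}=\mathrm{poly}(m)$.

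\emph{Completeness.} An assignment that is constant on clouds has the same value on a sample of $W$ as on $W$. So a satisfiable formula gives $\opt\ge c-\eps$.

\emph{Soundness.} Fix $f$. Take $R$ from Theorem~\ref{thm:red}(iii), the type $j$ chosen for $R$ above, and the corresponding instance $W$. Let $\mathcal S$ be the law of a sample of $W$. Define another law $\mathcal S'$ as follows. To pick a constraint from a block belonging to entry $i$, draw $a\sim\nu_i$, and then draw a uniform constraint of the block among those on which $f$ takes the values $a$.

In each block the values of $f$ on a uniform constraint follow the product of the profiles, and each profile is within $\eta$ of the corresponding $R(\mu_{i,l})$. Grouping the blocks into copies of $T_j$ shows that $\KL(\mathcal S'\|\mathcal S)<\theta d$. The relative entropy in each block is also bounded by a constant. Hence every $a$ in the support of $\nu_i$ is taken on a constant fraction of the block.

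Under $\mathcal S'$, two constraints therefore share a variable with probability $O(d^2/N)=o(1)$. By Hoeffding's inequality, the value of $f$ is at most $s'+\eps/2$ with probability $1-o(1)$. Now Fact~\ref{fact:kl} shows that under $\mathcal S$, for large $m$, a sample is a $d$-matching of value at most $s'+\eps/2$ with probability at least $e^{-(\theta+\eps/2)d}$. All samples of $W$ miss this event with probability at most $e^{-n^2}$. A union bound over the $q^n$ assignments completes the proof.
\end{proof}

\begin{corollary}\label{cor:small}
For \maxcut{} and every $c$, the value $s_\Lambda^\theta(c)$ is the least $s\ge0$ with $\kl(s\|1/2)\le\theta$. In particular, no positive constant ratio is achievable in polynomial time on $(1/\ln k)$-spread instances unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{corollary}

\begin{proof}
Let $s$ be this least value. The uniform scheme achieves $s$, by Fact~\ref{fact:kl} and the convexity of $\kl$. For any $R$, take $\mu$ uniform on $\{01,10\}$. The product distribution cuts the edge with some probability $p\le1/2$. If $p>s$, reweighting it to have cut probability $s$ costs $\kl(s\|p)\le\kl(s\|1/2)\le\theta$. So $\ind_R^\theta\le s$ on this configuration. For the last statement take $\theta=\ln2$, so that $s=0$ and $\ln k\le d$ for small $\eps$.
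\end{proof}

\section{Open Questions}

The main question left open is the optimal ratio for constant $k$. Our soundness analysis finds a single bad instance among a number that grows with the formula, so it does not apply there. It would also be interesting to remove the factor $(\log\log n)^C$ from Theorem~\ref{thm:main}(c). A linear-size version of Theorem~\ref{thm:lc} would give hardness for $k=\omega(\log n)$.

\appendix

\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:degree}}\label{app:degree}

Start from an instance with soundness $\gamma/2$, and let $\lambda=\gamma/(2|\Sigma|)$. For some constant $D$ and every number of vertices, one can construct in polynomial time a $D$-regular multigraph whose normalized adjacency matrix has all nontrivial eigenvalues in $[-\lambda,\lambda]$ \cite[Chapter 21]{AB09}.

For each $u\in U$, place such a graph, with matrix $H$, on the set $E_u$ of edges at $u$. Replace $u$ by one new vertex for each $e\in E_u$. This vertex receives a copy of each of the $D$ edges adjacent to $e$ in $H$, with the same right endpoint and projection. Completeness is preserved, and the size grows by a constant factor.

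Fix a labeling of $V$. For $a\in\Sigma$, let $g_a:E_u\to\{0,1\}$ indicate the edges satisfied by the left label $a$, and let $\bar g_a$ be its mean. The best labels for the new vertices satisfy a fraction
\[
\E_{e\in E_u}\max_a\,(Hg_a)(e)\ \le\ \max_a\bar g_a+\sum_a\E_{e\in E_u}\big|(Hg_a)(e)-\bar g_a\big|\ \le\ \max_a\bar g_a+|\Sigma|\lambda
\]
of their edges. Averaging over $u$ with weights proportional to $|E_u|$ shows that the value increases by at most $\gamma/2$. \qed

\subsection{Proof of Corollary~\ref{cor:values}}\label{app:values}

All configurations used for the upper bounds have uniform marginals. A scheme therefore assigns all their variables independently from one distribution $p$. We identify $[q]$ with $\mathbb Z_q$.

\paragraph{Cuts.} The uniform scheme has ratio $1-1/q$. If $\mu$ is uniform on pairs of distinct values, then $\lp=1$ and $\ind_R=1-\sum_ap(a)^2\le1-1/q$. Hence $\alpha(\Lambda)=s_\Lambda(1)=1-1/q$. For $q=2$, Theorem~\ref{thm:min} gives the last statement of the corollary, since the blocks in its proof are complete bipartite graphs with $N\ge n^{1-\delta}$ vertices per side.

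\paragraph{Unique games.} The uniform scheme has ratio $1/q$. Each predicate $[y=x+a]$ has a configuration with uniform marginals and $\lp=1$. These $q$ predicates sum to $1$, so one of them has $\ind_R\le1/q$.

\paragraph{General predicates.} For $p'\in\Delta$ let $R(p')(a)=\big(p'(a)+(r-1)/q\big)/r$. By the AM--GM inequality this is at least $(p'(a)q^{1-r})^{1/r}$. For every $a\in[q]^r$ we have $\mu_l(a_l)\ge\mu(a)$, and so $\prod_lR(\mu_l)(a_l)\ge q^{1-r}\mu(a)$. Thus $\alpha(\Lambda)\ge q^{1-r}$ for every language.

For the upper bound, take the indicator of a tuple $a$, with $\mu$ uniform on the $q$ shifts $a+(b,\dots,b)$. Then $\lp=1/q$. The $q^r$ indicators sum to $1$, so one of them has $\ind_R\le q^{-r}$.

\paragraph{Directed cut.} The general lower bound gives $1/2$. For $\mu$ uniform on $\{01,10\}$ we have $\lp=1/2$ and $\ind_R=p(0)p(1)\le1/4$.

\paragraph{Satisfiability.} Each of the four clauses of length two on $(x,y)$ has a configuration with uniform marginals and $\lp=1$, in which exactly one literal is true. The four clauses sum to $3$, so one of them has $\ind_R\le3/4$.

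For the lower bound, make a literal of marginal probability $y$ true with probability $1/4+y/2$. Consider a clause with $j$ literals of marginals $y_1,\dots,y_j$ and LP value $z\le\min(1,\sum_ly_l)$. By the AM--GM inequality it is satisfied with probability at least
\[
g(z)=1-\Big(\frac34-\frac z{2j}\Big)^j .
\]
The function $g$ is concave on $[0,1]$ and $g(0)\ge0$. Also $g(1)\ge3/4$, by direct computation for $j\le4$ and by $(3/4)^5<1/4$ for $j\ge5$. Hence $g(z)\ge3z/4$. \qed

\subsection{Proof of Corollary~\ref{cor:ptas}}

If all payoffs are sums of unary functions, the identity scheme has ratio $1$. Conversely, suppose $\alpha(\Lambda)=1$. The schemes of ratio at least $1-\eps$ form nested nonempty closed sets, so by Fact~\ref{fact:compact} some $R$ has ratio $1$. The unary predicates force $R(p)(a)\ge p(a)$ for all $p$ and $a$, so $R$ is the identity.

Let $P\in\Lambda$, and let $g$ be its component orthogonal to all sums of unary functions, under the uniform measure. For small $\sigma>0$, the distribution $\mu=q^{-r}(1+\sigma g)$ has uniform marginals. It satisfies $\lp(P,\mu)=\ind_R(P,\mu)+\sigma\E g^2$. Therefore $g=0$.

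For the minimum cut language, the uniform scheme has ratio $1/2$. Identify a distribution on $\{0,1\}$ with the probability of $1$. A scheme of ratio above $1/2$ must have $R(0)<1/2<R(1)$. For every integer $j\ge2$ there are then $p$ and $p'=p+1/j$ with $R(p)\le1/2\le R(p')$. An optimal coupling of these marginals gives the equality predicate $\lp=1-1/j$, while
\[
\ind_R=\tfrac12+2\big(R(p)-\tfrac12\big)\big(R(p')-\tfrac12\big)\le\tfrac12 .
\]
Letting $j\to\infty$ gives a contradiction. \qed

\end{document}
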